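# Games with No Farsighted Stable Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** The farsighted stable set of Ray and Vohra adapts the von Neumann–Morgenstern solution to coalitions that anticipate later moves and cannot dictate the payoffs of outsiders. It is known that such a set need not exist when utility is nontransferable. We show that it need not exist when utility is transferable either, and that three players suffice. Suppose that every pair is worth 14 and the three players together are worth 15. Then there is no farsighted stable set for any continuous, monotone rule by which two players divide their worth after the third leaves.

Under proportional division, we determine exactly which games have a farsighted stable set among the $n$-player games in which only coalitions of size $n-1$ and $n$ have positive worth. In particular, a three-player game in which each pair is worth less than the grand coalition has one if and only if its core has nonempty interior. We also show that assumptions on the players left behind are needed. If they disband, a farsighted stable set exists whenever any two coalitions of positive worth intersect.

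## 1 Introduction

Von Neumann and Morgenstern [12] proposed that a solution to a coalitional game should be a set of outcomes that do not dominate one another and that together dominate everything else. They regarded the existence of such *stable sets* as essential to their theory. The question stayed open for transferable-utility (TU) games until Lucas [8] found a ten-player game without one.

Harsanyi [5] objected that a coalition should judge a deviation by the outcome to which it eventually leads. His notion of indirect dominance, developed further by Chwe [3], makes existence much easier. Diamantoudi and Xue [4] showed that Lucas's game has a stable set under indirect dominance, and general existence theorems were proved by Béal, Durieu and Solal [1] and by Bhattacharya and Brosi [2].

In these models, however, a deviating coalition may choose the payoffs of players outside it. Ray and Vohra [10] removed this power, and called the resulting solution the *farsighted stable set*. They characterized the farsighted stable sets with a single payoff vector, a class that includes every allocation in the interior of the core. They also proved existence for a broad class of simple games. The supplement to their paper takes up the general existence question and gives a counterexample with nontransferable utility (Example O.2). To our knowledge, the question for TU games has remained unresolved.

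In this paper we show that a TU game can have no farsighted stable set. The counterexamples are symmetric, superadditive games with three players.

**Residual coalitions.** When some players leave a coalition, the rest form a *residual*, and a model has to say what becomes of them. The two standard possibilities are that they stay together or that they disband; these are the $\delta$ and $\gamma$ models of Hart and Kurz [6]. Ray and Vohra allow both. If the residual stays together, it divides its worth by a default rule, for instance in proportion to its members' previous payoffs. Our negative results concern this case. We return to disbanding in Section 5.

### 1.1 Farsighted Stability: A Basic Model

A TU game on $N=\{1,\dots,n\}$ assigns a worth $v(S)\ge0$ to each coalition $S$. We normalize so that single players are worth $0$, and call $S$ *valuable* if $v(S)>0$. For a vector $x$, we write $x(S)=\sum_{j\in S}x_j$, and $x_{-i}$ for its restriction to $N-i$. Inequalities between vectors are coordinatewise, and $e_i$ is the $i$th unit vector.

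**States and moves.** A *state* $x$ consists of a partition of $N$ into blocks, together with payoffs $x_j\ge0$ such that $x(S)=v(S)$ for every block $S$. Any nonempty coalition $T$ can *move*, with the following effects.

- $T$ becomes a block and divides $v(T)$ as it wishes.
- Blocks disjoint from $T$ keep their payoffs.
- Each residual $S\setminus T$ of a block $S$ that meets $T$ stays together, and divides its worth by the default rule.

The first two items are the requirements that Ray and Vohra place on moves in general. Nothing in our proofs changes if $T$ may also split itself into several blocks.

**Dominance and stability.** A state $y$ *dominates* $x$ if there is a sequence of moves $x=x^0,x^1,\dots,x^r=y$, with $r\ge1$, made by coalitions $T_1,\dots,T_r$, such that
$$y_j>x^{k-1}_j\qquad\text{for all } k \text{ and all } j\in T_k .$$
Otherwise we say that $x$ *resists* $y$. A set $F$ of states is a *farsighted stable set* if no state in $F$ is dominated by a state in $F$, and every state outside $F$ is. Equivalently, a state belongs to $F$ exactly when it resists every member of $F$.

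**Large-coalition games.** Most of the paper concerns games with $n\ge3$ in which
$$v(N)=V>0,\qquad v(N-i)=w_i\in[0,V],\qquad v(S)=0\ \text{ for } |S|\le n-2 .$$
We call these *large-coalition games*. They are superadditive, and up to normalization they include every superadditive three-player game that is not additive. Their classical stable sets exist, and were studied by Lucas [7] and Owen [9]. We write
$$m_i=V-w_i,\qquad M=\sum_{i\in N}m_i ,$$
so that $m_i$ is the marginal contribution of player $i$. The core consists of the vectors with $0\le x_i\le m_i$ and total $V$. It is therefore empty exactly when $M<V$.

**Default rules.** In a large-coalition game, a residual can be valuable only when a single player $i$ leaves $N$. Let $d^i(x)$ be the resulting division of $w_i$ among $N-i$, where $x$ is the previous payoff vector. The residual gains in total if $x_i>m_i$, and loses in total if $x_i<m_i$. The following properties refer only to strictly positive $x$.

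- The rule is *continuous* if each $d^i$ is continuous.
- It is *monotone* if $d^i(x)\ge x_{-i}$ whenever $x_i\ge m_i$, and $d^i(x)\le x_{-i}$ whenever $x_i\le m_i$. That is, no member of the residual gains while another loses.
- It is *strictly monotone* if, in addition, $d^i_j(x)<x_j$ for all $j\ne i$ whenever $x_i<m_i$. That is, everyone bears part of a loss.

The *proportional rule* $d^i(x)=w_i\,x_{-i}/x(N-i)$ has all three properties. So does the rule that shares the gain or loss equally, subject to payoffs staying nonnegative. A rule that assigns losses in a fixed order of seniority is continuous and monotone.

Ray and Vohra use a monotonicity condition for gains in their analysis of simple games. Continuity and the conditions on losses are our own assumptions.

### 1.2 An Example

Consider three players with
$$v(\{1,2\})=v(\{1,3\})=v(\{2,3\})=14,\qquad v(N)=15, \tag{1}$$
and use the proportional rule. The natural candidate for a solution is that some pair forms and splits its worth equally. This gives the states $(7,7,0)$, $(7,0,7)$ and $(0,7,7)$, none of which dominates another.

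Now look at the grand coalition with payoffs $(7.25,\,7.25,\,0.5)$. Only player 3 prefers any of the three candidates to this state. If she leaves, the other two are scaled down to $(7,7,0)$. Neither of them can then gain by moving to another candidate, so player 3 stays at $0$. The grand coalition therefore resists all three candidates.

But we cannot add this state to the set, since it gives every player more than $(7,7,0)$ does. The extra unit of worth lets players 1 and 2 improve on their agreement while keeping that same agreement as their fallback.

This rules out one candidate. To prove nonexistence we must rule out all sets of states, including asymmetric and infinite ones.

### 1.3 Overview of Results

We first describe dominance in large-coalition games. We then use Brouwer's theorem to show that the construction above works for every division within the residual and every continuous monotone rule.

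Our main result, Theorem 1, follows from this and a classification of the sets of states that remain. It shows that game (1) has no farsighted stable set for any continuous monotone rule, and it gives such games for every $n\ge3$. For strictly monotone continuous rules, it covers every large-coalition game with an empty core and at most one zero marginal contribution.

We complement this with constructions that complete the classification for the proportional rule. Nonexistence turns out to be common. If $V=1$ and the worths of the three pairs are drawn independently and uniformly from $[0,1]$, it has probability $1/6$.

Finally, we examine the assumptions. Neither continuity nor monotonicity can be dropped for game (1). If residuals disband, then every game whose valuable coalitions pairwise intersect has a farsighted stable set. Thus our results rule out a general existence theorem for TU games in the framework of [10], but they do not give one game that fails for every treatment of residuals. No three-player game can do so.

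## 2 Dominance Between States

In this section we reduce farsighted dominance to comparisons between payoff vectors.

### 2.1 Regular States

Suppose that any two valuable coalitions intersect, as they do in a large-coalition game. Then each state has at most one valuable block. A state is *regular* if it has a valuable block and every member of that block has a positive payoff. States of this kind also play a central part in the treatment of simple games in [10].

A *regular solution* is a set $K$ of regular states such that a regular state belongs to $K$ exactly when it resists every member of $K$.

**Claim 1.** *Suppose that any two valuable coalitions intersect. If $y$ dominates some state, then $y$ is regular, and the last coalition to move is its valuable block. Consequently, a farsighted stable set exists if and only if a regular solution exists.*

*Proof.* Every member of the last coalition to move has a positive payoff in $y$, so this coalition lies inside the valuable block of $y$. Having just moved, it is a union of blocks of $y$. Hence it equals the valuable block, and $y$ is regular.

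It follows that the regular states in a farsighted stable set form a regular solution. Conversely, given a regular solution $K$, add all irregular states that resist every member of $K$. The added states dominate nothing, so the result is a farsighted stable set. ∎

### 2.2 Large-Coalition Games

A large-coalition game has two kinds of regular states. A *grand state* has the single block $N$ and positive payoffs with total $V$. An *$i$-state* has blocks $N-i$ and $\{i\}$, and positive payoffs on $N-i$ with total $w_i$. We identify a regular state with its payoff vector, which determines it.

When we compare a regular state $y$ with a state $x$, we call player $j$ a *gainer* if $y_j>x_j$.

**Claim 2.** *Let $y$ be a regular state of a large-coalition game.*

*(a) A state $x$ with blocks $N-i$ and $\{i\}$ resists $y$ if and only if $y_{-i}\le x_{-i}$.*

*(b) A grand state $x$ resists $y$ if and only if there is no gainer, or there is exactly one gainer $i$ and $y_{-i}\le d^i(x)$.*

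*Proof.* From any state in which all payoffs are zero, the valuable block of $y$ can move directly to $y$, and all its members gain.

(a) If some $j\ne i$ is a gainer, let $j$ leave alone. All payoffs become zero, and $y$ can then be formed. Conversely, suppose that $y$ dominates $x$. By Claim 1, some move in the sequence involves a member of $N-i$. Moves by $\{i\}$ do not change $x$, so the first such move is made from $x$. That member is therefore a gainer.

(b) If there is no gainer, no first move is possible.

If there are two gainers $j$ and $k$, let them move together and give all of $v(\{j,k\})$ to $k$. Their residual is worth zero. Player $j$ now has payoff zero and leaves alone, after which all payoffs are zero and $y$ can be formed.

If $i$ is the only gainer, the first move must be made by $\{i\}$. It leads to the state with blocks $N-i$ and $\{i\}$ and payoffs $d^i(x)$ on $N-i$. This state is not $y$, since $y_i>0$. So $y$ dominates $x$ exactly when it dominates this state, and (a) applies. ∎

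The next claim generalizes the example of Section 1.2. It says that any division within $N-i$ is the fallback of a grand state that gives $N-i$ more in total.

**Claim 3.** *Suppose the default rule is continuous and monotone. Let $0<\varepsilon<m_i$, and let $z$ be a positive vector on $N-i$ with total $w_i$. Then there is a grand state $u$ with*
$$u_i=m_i-\varepsilon,\qquad u_{-i}\ge z,\qquad d^i(u)=z .$$

*Proof.* Let $\Delta$ be the simplex of nonnegative vectors on $N-i$ with total $\varepsilon$. For $p\in\Delta$, let $u(p)$ pay $m_i-\varepsilon$ to player $i$ and $z+p$ to the others. This is a grand state, since it is positive and has total $m_i+w_i=V$. Define
$$f(p)=z+p-d^i(u(p)).$$
Monotonicity gives $f(p)\ge0$, and the entries of $f(p)$ sum to $\varepsilon$. Thus $f$ is a continuous map from $\Delta$ to itself. By Brouwer's theorem it has a fixed point $p$, and at this point $d^i(u(p))=z$. ∎

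## 3 Games Without Farsighted Stable Sets

We now prove our main result.

**Theorem 1.** *Consider a large-coalition game in which at most one $m_i$ is zero, with a continuous and monotone default rule. There is no farsighted stable set in either of the following cases.*

*(A) The rule is strictly monotone, and either $M<V$, or $M=V$ and every $m_i$ is positive.*

*(B) $\big((n-1)^2+1\big)M\le V$.*

Game (1) has $n=3$, $M=3$ and $V=15$, so it satisfies (B). In both cases we have
$$M\le V,\quad\text{and}\quad M<V\ \text{ if some } m_i=0. \tag{2}$$

By Claim 1, it is enough to show that there is no regular solution. Throughout this section we suppose that $K$ is one, and work toward a contradiction. The set $K$ is nonempty because regular states exist. Let
$$a_j=\sup_{x\in K}x_j .$$

### 3.1 Coalitions Cannot Afford Their Best Payoffs

We first show that a coalition worth less than $N$ cannot pay each of its members the best payoff that member obtains in $K$.

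**Claim 4.** *Every $a_j$ is positive. For every $i$ we have $a(N-i)\ge w_i$, and the inequality is strict if $m_i>0$.*

*Proof.* Suppose that $a(N-i)<w_i$. Then some $i$-state pays every $j\ne i$ more than $a_j$. By Claim 2(a) it resists all of $K$, so it belongs to $K$. This contradicts the definition of $a$, and proves the weak inequality.

Next suppose that $a_j=0$. Then every member of $K$ is a $j$-state. Two distinct $j$-states dominate each other, so $K=\{z\}$ for a single $j$-state $z$.

- If $m_j>0$, consider the grand state that agrees with $z$ on $N-j$ and pays $m_j$ to $j$. There is no gainer, so it resists $z$ and belongs to $K$. This is a contradiction.
- If $m_j=0$, then $z$ has total $V$. The weak inequality gives $z_i\le m_i$ for every $i$, so $M\ge V$. This contradicts (2).

Finally, suppose that $m_i>0$ and $a(N-i)=w_i$. Apply Claim 3 with $z=a_{-i}$ and any $\varepsilon\in(0,m_i)$. The resulting grand state $u$ satisfies
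$$y_{-i}\le a_{-i}=d^i(u)\le u_{-i}\qquad\text{for every } y\in K .$$
By Claim 2(b), $u$ resists all of $K$, so $u\in K$. But $u(N-i)=w_i+\varepsilon>a(N-i)$, a contradiction. ∎

This excludes every state that produces less than $V$, and it tightly limits how two states of $K$ can differ.

**Claim 5.** *Every state in $K$ has total payoff $V$, and $K$ has at least two members. Any two members differ in exactly two coordinates. Moreover, if $x,y\in K$ satisfy $x_i<y_i$ and $m_i>0$, then $x$ is a grand state and*
$$y_{-i}\le d^i(x),\qquad y_i\ge m_i. \tag{3}$$
*If the rule is strictly monotone, then also $x_i\ge m_i$.*

*Proof.* An $i$-state in $K$ resists all of $K$, so Claim 2(a) gives $a(N-i)\le w_i$. By Claim 4 this requires $m_i=0$. Hence every state in $K$ has total $V$.

If $K=\{x\}$, then Claim 4 gives $0<x_i\le m_i$ for every $i$. So every $m_i$ is positive, and Claim 4 then gives $x_i<m_i$ for every $i$. This implies $M>V$, contradicting (2).

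Distinct states $x,y\in K$ have the same total, so there is a gainer in each direction. Each resists the other, so by Claim 2 there is exactly one gainer in each direction. Thus they differ in exactly two coordinates.

Now let $x_i<y_i$ and $m_i>0$. The state $x$ is not an $i$-state, by the first paragraph. It is not a $j$-state for $j\ne i$, since $y$ would then dominate it. So $x$ is a grand state, and Claim 2(b) gives $y_{-i}\le d^i(x)$. Summing over $N-i$ gives $V-y_i\le w_i$, which is $y_i\ge m_i$.

Since $n\ge3$, there is a player $k\ne i$ with $x_k=y_k$. If the rule were strictly monotone and $x_i<m_i$, we would have $d^i_k(x)<x_k=y_k$, contradicting (3). ∎

### 3.2 The Possible Shapes of a Solution

Sets of vectors that pairwise differ in two coordinates have a simple form. The argument is the familiar one for cliques in Johnson graphs.

**Claim 6.** *One of the following holds.*

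*(i) All states in $K$ agree outside some two coordinates.*

*(ii) $K=\{b-\sigma e_\ell:\ell\in I\}$ for some vector $b$, some $\sigma>0$, and some $I\subseteq N$ with $|I|\ge3$.*

*(iii) $K=\{b+\sigma e_\ell:\ell\in I\}$ for some vector $b$, some $\sigma>0$, and some $I\subseteq N$ with $|I|\ge3$.*

*Proof.* Fix $x\in K$. For each other $y\in K$, the difference $y-x$ has exactly two nonzero entries, and they sum to zero.

Suppose that two such differences $y-x$ and $y'-x$ have different supports. Since $y-y'$ has only two nonzero entries, the supports share exactly one coordinate, and the two differences agree there.

If all the supports are the same, then (i) holds. Otherwise there are differences $\alpha(e_i-e_j)$ and $\alpha(e_i-e_k)$, with $i,j,k$ distinct and $\alpha\ne0$.

The support of any other difference meets both $\{i,j\}$ and $\{i,k\}$. It cannot be $\{j,k\}$, since both entries would then equal $-\alpha$. So it contains $i$. It is different from at least one of $\{i,j\}$ and $\{i,k\}$, so its entry at $i$ is $\alpha$.

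With $b=x+\alpha e_i$, we obtain $K=\{b-\alpha e_\ell:\ell\in I\}$ for some $I\supseteq\{i,j,k\}$. This is (ii) if $\alpha>0$ and (iii) if $\alpha<0$. ∎

For case (B) we also need to know that the states of $K$ are far apart. Let $\delta=a(N)-V$.

**Claim 7.** *In case (B), $\delta>(n-1)M$.*

*Proof.* Claim 4 says that $a_i\le m_i+\delta$ for every $i$, with strict inequality when $m_i>0$. Summing gives $V+\delta<M+n\delta$. Hence $\delta>(V-M)/(n-1)\ge(n-1)M$. ∎

### 3.3 Ruling Out Each Shape

**Proof of Theorem 1.** We take the three shapes of Claim 6 in turn.

**Shape (i).** Number the players so that only coordinates 1 and 2 vary and $m_1>0$. Every $x\in K$ has $x_\ell=a_\ell$ for $\ell\ge3$, and $x_1+x_2=s$ for a constant $s$. Distinct states of $K$ have distinct first coordinates.

Let $\beta=\inf_{x\in K}x_1$. Then $a_2=s-\beta$, so $a(N-1)=V-\beta$, and Claim 4 gives $\beta<m_1$. By (3), the larger of any two first coordinates is at least $m_1$. Hence exactly one state $x^*\in K$ has $x^*_1<m_1$, and $x^*_1=\beta$.

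In case (A), compare $x^*$ with any other state of $K$. The last part of Claim 5 gives $x^*_1\ge m_1$, a contradiction.

In case (B), we have $\delta=a_1+a_2-s\le s$, so Claim 7 gives $s>M\ge m_1+m_2$. The vector
$$z=(s-m_1,\ a_3,\dots,a_n)$$
on $N-1$ is therefore positive, and its total is $w_1$. Apply Claim 3 with $i=1$ and $0<\varepsilon<m_1-\beta$. We obtain a grand state $u$ with
$$\beta<u_1<m_1,\qquad u_{-1}\ge z=d^1(u).$$
This state resists every member of $K$, for the following reasons.

- If $y\in K$ and $y\ne x^*$, then $y_1\ge m_1$. So $y_{-1}\le z=d^1(u)\le u_{-1}$, and Claim 2(b) applies.
- For $x^*$, we have $x^*_{-2}\le u_{-2}$. Also $u_2\ge s-m_1>m_2$, so monotonicity gives $u_{-2}\le d^2(u)$. Again Claim 2(b) applies.

Thus $u\in K$. But $u_1<m_1$ and $u\ne x^*$, a contradiction.

**Shape (ii).** Here $a=b$. Choose $i\in I$ with $m_i>0$, and let $x=b-\sigma e_i$. For each of two other indices $\ell\in I$, inequality (3) gives
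$$(b-\sigma e_\ell)_{-i}\le d^i(x).$$
The coordinatewise maximum of the two left-hand sides is $a_{-i}$. Hence $a(N-i)\le w_i$, contradicting Claim 4.

**Shape (iii).** Here $b\ge0$, and $b_\ell=a_\ell>0$ for $\ell\notin I$. For $\ell\in I$, let $g_\ell=\max\{m_\ell-b_\ell,\,0\}$. We first check that
$$\sum_{\ell\in I}g_\ell<\sigma .$$
In case (A), the last part of Claim 5 gives $b_\ell\ge m_\ell$ for each $\ell\in I$ with $m_\ell>0$, so every $g_\ell$ is zero. In case (B), we have $\delta=(|I|-1)\sigma\le(n-1)\sigma$, so Claim 7 gives $\sigma>M\ge\sum_{\ell\in I}g_\ell$.

We can therefore choose numbers $t_\ell>g_\ell$, for $\ell\in I$, with total $\sigma$. Let
$$u=b+\sum_{\ell\in I}t_\ell e_\ell .$$
This is a grand state. It is not in $K$, since each $t_\ell$ is less than $\sigma$.

Compare $u$ with $y=b+\sigma e_\ell\in K$. The only gainer is $\ell$. Since $u_\ell>m_\ell$, monotonicity gives
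$$y_{-\ell}=b_{-\ell}\le u_{-\ell}\le d^\ell(u).$$
So $u$ resists all of $K$ and must belong to $K$, a contradiction. ∎

## 4 Games With Farsighted Stable Sets

We next show that Theorem 1(A) is sharp for the proportional rule. The constructions are of known types. The first is the single-payoff solution of [10] when the core has nonempty interior. The second is a discriminatory solution in the style of [9, 10, 12].

**Proposition 2.** *A large-coalition game with a monotone default rule has a farsighted stable set in each of the following cases.*

*(a) At most one $m_i$ is zero and $M>V$.*

*(b) Exactly one $m_i$ is zero, $M=V$, and the rule is proportional.*

*(c) At least two of the $m_i$ are zero.*

*Proof.* By Claim 1, it suffices to find a regular solution.

(a, b) Let $y_i=Vm_i/M$. This is a grand state if every $m_i$ is positive, and a $j$-state if $m_j=0$. We show that it dominates every other regular state, so that $\{y\}$ is a regular solution.

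Consider a player $i$ with $m_i>0$. In case (a), $y(N-i)>w_i$, so no division of $w_i$ is at least $y_{-i}$. In case (b), $y(N-i)=w_i>0$ and $y_j=0$ for some $j\ne i$, so no *positive* division of $w_i$ is at least $y_{-i}$. Proportional defaults from grand states are positive in this case.

By Claim 2, $y$ therefore dominates every $i$-state with $m_i>0$. It also dominates every other grand state, since there is at least one gainer and every gainer $i$ has $m_i>0$. Finally, if $m_j=0$, then $y$ dominates every other $j$-state.

(c) Suppose $m_1=m_2=0$. Choose $\varepsilon>0$ so that $s=V-(n-2)\varepsilon>V/2$, and let
$$K=\{(p,\ s-p,\ \varepsilon,\dots,\varepsilon):0\le p\le s\}.$$
The two endpoints are a 1-state and a 2-state, and the other members are grand states.

Take $x,y\in K$ with $y_i>x_i$. Then $i\in\{1,2\}$ and $y_{-i}\le x_{-i}$. Either $x$ is the $i$-state, or it is a grand state with $d^i(x)\ge x_{-i}$. In both cases $x$ resists $y$.

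Now take a regular state $x\notin K$. Since $2s>V$, at least one of $x_1,x_2$ is less than $s$.

- If $x$ is a 1-state or a 2-state, the endpoint of the same kind dominates it.
- If $x$ is an $\ell$-state with $\ell\ge3$, an endpoint has a gainer in $\{1,2\}$ and dominates it.
- If $x$ is a grand state with $x_\ell<\varepsilon$ for some $\ell\ge3$, an endpoint has two gainers.
- Otherwise $x$ is a grand state with $x_1+x_2<s$, and both 1 and 2 are gainers for some member of $K$.

So $K$ is a regular solution. ∎

Together, Theorem 1 and Proposition 2 cover every large-coalition game.

**Corollary 3.** *Under the proportional rule, a large-coalition game has no farsighted stable set if and only if either every $m_i$ is positive and $M\le V$, or exactly one $m_i$ is zero and $M<V$.*

For three players, the condition takes a particularly simple form.

**Corollary 4.** *Consider a three-player game in which each pair is worth less than $N$, with a continuous and strictly monotone default rule. A farsighted stable set exists if and only if*
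$$v(\{1,2\})+v(\{1,3\})+v(\{2,3\})<2\,v(N),$$
*that is, if and only if the core has nonempty interior in the plane $x(N)=v(N)$.*

With $v(N)=1$, the games that violate this inequality occupy one sixth of the cube of possible pair worths. They include the totally balanced game in which pairs are worth $2/3$, whose core is a single point.

The majority game, in which pairs and $N$ are all worth $1$, has a farsighted stable set by Proposition 2(c). Raising $v(N)$ to any value in $(1,3/2]$ destroys every such set.

Three is also the smallest possible number of players. With two players and $v(N)>0$, any positive division of $v(N)$ dominates every other state.

## 5 Other Rules for the Residual

In this section we show that our assumptions on the residual cannot simply be omitted.

### 5.1 Dropping Continuity or Monotonicity

**Proposition 5.** *Game (1) has a farsighted stable set under the equal-division rule, which is continuous but not monotone. It also has one under a rule that is strictly monotone but not continuous.*

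*Proof.* Both constructions use the set
$$P_t=\{(t,\,14-t,\,0),\ (t,\,0,\,14-t)\},\qquad 0<t\le1 .$$
By Claim 2, $P_t$ dominates every regular state outside $P_t$ in which a pair has formed. It also dominates every grand state with $x_1<t$. Indeed, one of $x_2,x_3$ is less than $14-t$, which gives two gainers.

The members of $P_t$ resist every regular state $y\le(t,14-t,14-t)$, and all the states we add will satisfy this bound. It remains to check that the added states resist the whole set, and that the other grand states with $x_1\ge t$ are dominated.

*Equal division.* Here the default is always $(7,7)$. Take $t=1/2$ and add $y=(0.5,\,7.25,\,7.25)$. When $y$ is compared with a member of $P_t$, there is a single gainer, and that member pays the other two players $0.5$ and $0$. So $y$ resists it.

For a grand state $x\ne y$ with $x_1\ge1/2$, the gainers from $y$ form a nonempty subset of $\{2,3\}$. If there is only one, then $y$ pays the other $7.25>7$. In either case $y$ dominates $x$.

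*A discontinuous rule.* Use the proportional rule with one exception. Suppose that $i\in\{2,3\}$ leaves with $x_i<1$, and the proportional rule would give player 1 exactly $1$. Then $x_1>1$, and we instead give player 1 the amount $(1+x_1)/2$ and the other remaining player the rest. Both still lose, so the rule is strictly monotone.

Take $t=1$ and add the states $(1,p,14-p)$ for $1\le p\le13$. Each added state has at most one gainer from any member of the set. It pays every player at least $m_i=1$, so it resists that member by monotonicity.

Let $x$ be any other grand state with $x_1\ge1$. If $x_2,x_3<13$, then $x_2+x_3<14$, and some added state has both 2 and 3 as gainers. Otherwise we may assume $x_2\ge13$, which forces $x_3<1$. The state $(1,13,1)$ then has player 3 as its only gainer. By construction $d^3(x)\ne(1,13)$, and both vectors have total 14. So $(1,13,1)$ dominates $x$. ∎

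### 5.2 Residuals That Disband

Now change the model so that every residual breaks up into single players. The construction in Section 1.2 no longer works, because one departure leaves everyone with nothing.

We obtain existence well beyond large-coalition games. The solution is built from an *aspiration* in the sense of Bennett [11]: a vector of demands such that no coalition has a surplus and each player's demand can be met in some coalition. We need these coalitions to pay all their members positive amounts, and minimizing the Euclidean norm ensures this.

**Theorem 6.** *Suppose that residuals disband and that any two valuable coalitions intersect. Then a farsighted stable set exists.*

*Proof.* If no coalition is valuable, nothing is dominated and the set of all states is stable. Otherwise let $a$ minimize $\frac12\sum_i a_i^2$ subject to $a(S)\ge v(S)$ for every valuable $S$.

The optimality conditions give multipliers $\lambda_S\ge0$ such that
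$$a_i=\sum_{S\ni i}\lambda_S,\qquad a(S)=v(S)\ \text{ whenever }\lambda_S>0 .$$
Let $\mathcal T$ be the family of valuable coalitions $S$ with $a(S)=v(S)$ and $a_i>0$ for all $i\in S$. It contains every $S$ with $\lambda_S>0$. Hence every player with $a_i>0$ belongs to a member of $\mathcal T$.

Let $K$ consist of all states in which some $S\in\mathcal T$ is a block and each $i\in S$ receives $a_i$. The remaining players may be partitioned in any way. The proof of Claim 1 does not depend on the treatment of residuals, so it suffices to show that $K$ is a regular solution.

Let $x,y\in K$, and let $S$ be the valuable block of $x$. Since $y\le a$, no member of $S$ can be the first of $S$ to move in a sequence by which $y$ dominates $x$. So no member of $S$ moves at all. But the last coalition to move is valuable and therefore meets $S$. Hence $x$ resists $y$.

Now let $x\notin K$ be regular, with valuable block $S$. If $x_i\ge a_i$ for all $i\in S$, then $a(S)\ge v(S)=x(S)$ forces equality throughout, and $x$ would belong to $K$. So $x_i<a_i$ for some $i\in S$.

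Choose $T\in\mathcal T$ containing $i$. Let $i$ leave, so that $S$ disbands and all payoffs become zero. Then let $T$ form and pay each member $j$ the amount $a_j$. The resulting state belongs to $K$ and dominates $x$. ∎

Theorem 6 applies to every three-player game, every large-coalition game and every proper simple game.

## 6 Conclusion

Transferable utility does not guarantee the existence of a farsighted stable set. Existence fails in a symmetric three-player game for every continuous monotone default rule, and on an open set of three-player games for each such rule. It therefore fails for every refinement of the solution as well. The cause is a state that improves on an agreement while retaining that agreement as its fallback: the state cannot be excluded, and it cannot coexist with the agreement.

Several questions remain. Is there a TU game with no farsighted stable set under *any* treatment of residuals? By Theorem 6, such a game must have two disjoint valuable coalitions. Does Corollary 4 extend to all strictly superadditive games under the proportional rule? Finally, does every proper simple game have a farsighted stable set when residuals stay together? A winning residual never loses in such a game, so Claim 3 has no analogue there.

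## References

[1] S. Béal, J. Durieu and P. Solal. Farsighted coalitional stability in TU-games. *Mathematical Social Sciences* 56 (2008), 303–313.

[2] A. Bhattacharya and V. Brosi. An existence result for farsighted stable sets of games in characteristic function form. *International Journal of Game Theory* 40 (2011), 393–401.

[3] M. S.-Y. Chwe. Farsighted coalitional stability. *Journal of Economic Theory* 63 (1994), 299–325.

[4] E. Diamantoudi and L. Xue. Lucas' counter example revisited. Working paper, 2005.

[5] J. C. Harsanyi. An equilibrium-point interpretation of stable sets and a proposed alternative definition. *Management Science* 20 (1974), 1472–1495.

[6] S. Hart and M. Kurz. Endogenous formation of coalitions. *Econometrica* 51 (1983), 1047–1064.

[7] W. F. Lucas. $n$-person games with only $1$, $n-1$, and $n$-person coalitions. *Zeitschrift für Wahrscheinlichkeitstheorie und Verwandte Gebiete* 6 (1966), 287–292.

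[8] W. F. Lucas. A game with no solution. *Bulletin of the American Mathematical Society* 74 (1968), 237–239.

[9] G. Owen. $n$-person games with only $1$, $n-1$, and $n$-person coalitions. *Proceedings of the American Mathematical Society* 19 (1968), 1258–1261.

[10] D. Ray and R. Vohra. The farsighted stable set. *Econometrica* 83 (2015), 977–1011, and its Supplement.

[11] E. Bennett. The aspiration approach to predicting coalition formation and payoff distribution in sidepayment games. *International Journal of Game Theory* 12 (1983), 1–28.

[12] J. von Neumann and O. Morgenstern. *Theory of Games and Economic Behavior.* Princeton University Press, 1944.
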